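\documentclass[10pt,letterpaper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Definition}[Theorem]{Definition}
\theoremstyle{definition}
\newtheorem{Example}[Theorem]{Example}
\newtheorem{Remark}[Theorem]{Remark}
\newcommand\CR{{\mathcal R}^\infty}
\newcommand\CA{{\mathcal A}}
\newcommand\CD{{\mathcal D}}
\newcommand\CE{{\mathcal E}}
\newcommand\CI{{\mathcal I}}
\newcommand\CQ{{\mathcal Q}}
\newcommand\CU{{\mathcal U}}
\newcommand\CX{{\mathcal X}}
\newcommand\Eop{{\bf E}}
\newcommand\bR{{\bf R}}
\newcommand\bT{{\bf T}}
\newcommand\one{{\bf 1}}
\newcommand\hA{\hat A}
\newcommand\QQ{\mathbb{Q}}
\newcommand\CC{\mathbb{C}}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\Hom}{Hom}
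\DeclareMathOperator{\Ext}{Ext}

\title[The Cohomology of the Navier--Stokes Equations]{Variational Operators,
Adjoint Variables, and the Cohomology of the Navier--Stokes Equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
For the incompressible Navier--Stokes equations in $n\geq 2$ space dimensions,
steady or unsteady, the cohomology space $H^{d-1,2}(\CR)$ vanishes, where $d$ is
the number of independent variables. As a consequence, a Lagrangian of any order
whose Euler--Lagrange equations follow from the Navier--Stokes equations is
locally a least squares Lagrangian plus a divergence. Arbitrary additional fields
are then allowed. Every local variational principle which produces the general
flow is shown to have at least twice the gauge invariant degrees of freedom of
the flow, so that Bateman's principle with adjoint variables is optimal. This
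settles Millikan's problem for local Lagrangians.
\end{abstract}

\maketitle

\section{Introduction}

An incompressible viscous flow in $\mathbb R^n$, $n\geq 2$, is a solution of
$\Delta=0$, where
\begin{equation}
\Delta=\left(u_t+u\cdot\nabla u-\nabla^2u+\nabla p,\ -\dv u\right)
\label{NS}
\end{equation}
and the viscosity has been scaled to $1$. In the steady case $t$ is absent. The
number of independent variables is denoted by $d$, so that $d=n$ or $d=n+1$.
Millikan's problem asks whether these equations come from a variational
principle. It dates from 1929 and has been taken up many times since
\cite{millikan,bateman,finlayson,sciubba,kycia,saxce}.

Millikan \cite{millikan} ruled out first order Lagrangians in the velocity for
steady flow. Finlayson \cite{finlayson} showed that the steady equations, as
written, fail the Helmholtz conditions, see also \cite{kycia}. These tests depend
on the form in which the equations are presented. They leave open multipliers,
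differential consequences, potentials and changes of variables, which are the
means by which the KdV and Euler equations acquire their Lagrangians. As far as
we know, these possibilities have not been excluded for \eqref{NS}.

Fels and Ya\c sar \cite{FY} call a total differential operator $\CE$ a
\emph{variational operator} if
\begin{equation}
\CE(\Delta)=\Eop(L)
\label{VO}
\end{equation}
for some Lagrangian $L$, where $\Eop$ is the Euler--Lagrange operator. For scalar
evolution equations they identify the variational operators with the space
$H^{1,2}$ of the variational bicomplex, and they reduce the computation of this
space to a linear equation involving the adjoint of the linearization. We apply
this idea to \eqref{NS}. Any system has the solutions of \eqref{VO} given by
least squares, for instance
$$
{\bf F}_\Delta^*(\Delta)=\Eop\left(\tfrac12\Delta\cdot\Delta\right),
$$
where ${\bf F}_\Delta$ is the Fr\'echet derivative. In Section \ref{VOH} we show
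that the Navier--Stokes equations have no others. Here $\CR$ is the infinitely
prolonged equation manifold. All three theorems below hold for every $n\geq2$, in
both the steady and the unsteady case.

\begin{Theorem}\label{THA} Let $\Delta$ be given by \eqref{NS}.
\begin{enumerate}
\item $H^{d-1,2}(\CU)=0$ for every open set $\CU\subset\CR$.
\item Let $L(t,x,u,p,\ldots)$ be a smooth Lagrangian of any order, defined near a
point of $\CR$, such that $\Eop(L)$ vanishes on $\CR$. Then near that point
$L=\Delta\cdot\CX(\Delta)+{\rm Div}$ for a total differential operator $\CX$.
\end{enumerate}
\end{Theorem}

The full problem allows new fields. Let $L$ be a smooth Lagrangian of any order
in finitely many fields $\phi$, with or without gauge symmetries, and let
$u=\Pi[\phi]$ be a differential function. We call $(L,\Pi)$ a \emph{variational
formulation} if
\begin{equation}
\left(\curl(u_t+u\cdot\nabla u-\nabla^2u),\ \dv u\right)=\CA(\Eop(L))
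\label{VF}
\end{equation}
for some total differential operator $\CA$. The pressure need not be among the
fields. A formal power series solution of $\Eop(L)=0$ is \emph{regular} if the
velocity of every formal solution of the linearized Navier--Stokes equations is
induced by a Jacobi field. This expresses that the formulation describes all
neighboring flows and not just a special class.

Let $e$ be the number of arbitrary functions of $d-1$ variables in the gauge
invariant part of the general Jacobi field. The precise definition is in Section
\ref{Extra}. For the linearization of \eqref{NS} the corresponding number is $2n$.

\begin{Theorem}\label{THB} For each variational formulation there is a non-zero
polynomial $\chi$ on $\CR$ such that $e\geq 4n$ at every regular solution whose
flow has $\chi\neq0$. Equality holds for Bateman's Lagrangian $L=w\cdot\Delta$.
\end{Theorem}

Thus no system of Euler--Lagrange equations is equivalent to \eqref{NS}. Stream
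functions, vector potentials, stress functions and auxiliary fields do not change
this, since they leave the count at $2n$. Every local variational principle for
the general flow costs at least as much as the adjoint variables of
\cite{bateman,finlayson}.

Both theorems are consequences of a statement about the differential operators
which carry solutions of the linearized equations to solutions of their adjoint,
or conversely. We call these \emph{intertwiners}, see Definition \ref{DI}.
Symplectic operators and Hamiltonian operators are special cases. The
coefficients of an intertwiner are not assumed to depend locally on the flow,
and this is what allows arbitrary additional fields in Theorem \ref{THB}.

\begin{Theorem}\label{THC} Let $\Lambda$ be the differential ring of polynomial
functions on $\CR$ defined in Section \ref{prelim}. For every $N$ there is a
non-zero $\chi\in\Lambda$ with the following property. Over any differential
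$\Lambda$-algebra in which $\chi$ is not a zero divisor, every intertwiner of
order at most $N$ is trivial.
\end{Theorem}

For even order scalar equations the vanishing of $H^{1,2}$ is read off in
\cite{FY} from the terms of highest order. That is not possible here, because the
Stokes equations do have non-trivial intertwiners (Example \ref{EStokes}). In
Section \ref{Uniform} we show that the intertwiners of a uniform flow are
obstructed by the interaction of a potential wave with two vortical waves.
Section \ref{General} passes to the general flow and proves Theorem \ref{THC}.

Resonant interactions were used as obstructions by Zakharov and Schulman
\cite{ZS}. Proving generic non-existence for a system of finite type by means of
one special example is the method of Kruglikov and Matveev \cite{KM}. The role of
$H^{d-1,2}$ in the inverse problem is also studied in \cite{khavkine}, and for
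continuum mechanics in \cite{AD}. The symmetries and conservation laws of
\eqref{NS} with $n=3$ were found in \cite{GY}.

\section{Preliminaries}\label{prelim}

\subsection{The Variational Bicomplex on $\CR$}

Give $\partial_i$ weight $1$ and $\partial_t$ weight $2$, and give stream
functions, velocities and pressures the weights $-1,0,1$. Until Section
\ref{Extra}, order means weighted order.

The linear part of $\Delta$ is a square matrix over $\QQ[\partial]$ with non-zero
determinant, so the derivatives of its components are linearly independent.
Complete them to a basis of the linear jet coordinates by homogeneous forms
$y_\alpha$. The term $u\cdot\nabla u$ has lower order than the linear part.
Therefore $(t,x,y_\alpha,D^\beta\Delta)$ are coordinates on the jet space,
related to the usual ones by a triangular polynomial transformation. In
particular $(t,x,y_\alpha)$ are coordinates on $\CR$, and
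$$
\Lambda=\QQ[y_\alpha]
$$
is a differential ring under the total derivatives. Let $F_0$ be its field of
fractions.

The horizontal cohomology of the forms of horizontal degree $r$ and vertical
degree $s$ is written $H^{r,s}$. Let $A_+$ be the restriction of ${\bf F}_\Delta$
to $\CR$. By Lemma \ref{CF} below, $XA_+=0$ implies $X=0$. Under this hypothesis
Vinogradov's two line theorem \cite{vino,KV} gives, on any open subset of $\CR$,
\begin{equation}
\begin{gathered}
H^{r,s}=0\quad (s\geq1,\ r\leq d-2),\qquad H^{d-1,1}\cong\ker A_+^*,\\
H^{d-1,2}\cong\{P\ |\ A_+^*P=P^*A_+\}\,/\,\{XA_+\ |\ X=X^*\},
\end{gathered}
\label{TL}
\end{equation}
and $d_V:H^{d-1,0}\to H^{d-1,1}$ sends a conservation law to its characteristic.

\subsection{Intertwiners and their Canonical Form}

Let $F$ be a commutative differential $\QQ$-algebra containing the components of
$u$, and let $\CD=F[\partial]$. Define
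$$
\begin{aligned}
B_+v&=v_t-\nabla^2v+u\cdot\nabla v+v\cdot\nabla u, &
A_\pm(v,q)&=(B_\pm v+\nabla q,\ -\dv v),\\
B_-v&=-v_t-\nabla^2v-u\cdot\nabla v+v_j\nabla u_j, &
C_\pm v&=(\curl B_\pm v,\ \dv v),
\end{aligned}
$$
where $\curl v=(\partial_iv_j-\partial_jv_i)_{i<j}$. When $\dv u=0$ we have
$B_-=B_+^*$ and $A_-=A_+^*$. Put $\hA_\pm=A_\pm$ if $n\geq3$. If $n=2$ we use a
stream function $\varphi$ and put
$\hA_\pm(\varphi,q)=B_\pm\curl^*\varphi+\nabla q$.

\begin{Definition}\label{DI} An intertwiner is a matrix $P$ over $\CD$ such that
$C_\mp P=P'\hA_\pm$ for some matrix $P'$ and one of the two choices of sign. It
is trivial if $P=X\hA_\pm$ for some $X$.
\end{Definition}

We fix the sign and write $\hA=\hA_\pm$, $C=C_\mp$. A superscript indicates the
flow, so that $\hA^0$ is the value at $u=0$.

The ring $\CD$ is free as a right $\QQ[\partial]$-module. Exactness of the Koszul
complex therefore gives, for a row $\rho$ over $\CD$,
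\begin{equation}
\rho\nabla=0\Rightarrow\rho=\rho'\curl,\qquad
\rho\curl^*=0\Rightarrow\rho=\rho'\dv,\qquad
\rho Z=0\Rightarrow\rho=\rho'\curl^*.
\label{Kos}
\end{equation}
In the last implication $n\geq3$ and $Z$ is the divergence of trivectors.

Let $M$ be the module of rows over $\CD$ modulo the rows $X\hA$, and let $M^0$ be
the corresponding graded $\QQ[\partial]$-module for $\hA^0$. Choose homogeneous
constant rows $m_\alpha$, of weight $|\alpha|$, which represent a basis of $M^0$
over $\QQ$.

\begin{Lemma}\label{CF} Every row over $\CD$ can be written uniquely as
$\sum f_\alpha m_\alpha+X\hA$ with $f_\alpha\in F$, and $\gr M=F\otimes M^0$. The
same holds with $A_\pm$ in place of $\hA$.
\end{Lemma}

\begin{proof} The principal part of $\hA$ is $\hA^0$, so existence follows by
induction on the order. Since $\det\hA^0\neq0$, the principal part of $X\hA$ is
non-zero when $X\neq0$, and it lies in the row space of $\hA^0$. This gives
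uniqueness and the formula for $\gr M$.
\end{proof}

Modulo trivial ones, the intertwiners of order at most $N$ are the operators in
the canonical form $P=\sum_{|\alpha|\leq N}f_\alpha m_\alpha$, $f_\alpha\in F^n$,
for which $CP$ vanishes in $M$. Taking the coefficient of each $m_\beta$ gives a
finite linear system
\begin{equation}
\bR^u f=0.
\label{DE}
\end{equation}
The operators $B_\pm$ are homogeneous if each factor $u$ is counted with weight
$1$. So the system has the following property.

\smallskip\noindent
{\bf (H)} Consider a row of $C$, of order $c=3$ or $c=1$. The entry of $\bR^u$
which takes $f_\alpha$ to the coefficient of $m_\beta$ in that row is a
polynomial in $\partial$ and the derivatives of $u$. It is homogeneous of weight
$c+|\alpha|-|\beta|$ if each factor $u$ is counted with weight $1$.
\smallskip

In particular, if $f_\alpha$ has weight $-|\alpha|$, the principal part of
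$\bR^u$ is the constant coefficient operator $\bR^0$.

Let $\CI$ be the $\Lambda[\partial]$-module generated by the components of $f$
with the relations \eqref{DE}. We shall prove, for both signs, that
\begin{equation}
F_0\otimes_\Lambda\CI=0.
\label{goal}
\end{equation}
Clearing denominators then gives an operator identity $\chi\cdot 1=\Xi\,\bR^u$
over $\Lambda$ with $\chi\neq0$, which implies Theorem \ref{THC}.

\begin{Remark}\label{Taylor} A ring homomorphism $\Lambda\to\Bbbk$ is the same as
a formal flow with coefficients in $\Bbbk$. By Taylor's formula, the formal
solutions of \eqref{DE} along this flow correspond to the $\Lambda$-linear maps
$\CI\to\Bbbk$.
\end{Remark}

\section{Intertwiners for Uniform Flows}\label{Uniform}

In this section $u=U$ is constant, with $U=0$ in the unsteady case, and scalars
lie in an algebraically closed field of characteristic zero. Derivatives are
replaced by a covector $\zeta=(\tau,\xi)$, and $e^{\zeta x}$ stands for
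$e^{\tau t+\xi\cdot x}$. In the steady case $\zeta=\xi$, and $\tau$ is an
abbreviation for $U\cdot\xi$. Dot products are bilinear and involve spatial parts
only.

The symbol of $B_\pm$ is the scalar $\theta_\pm=\pm\tau-\xi^2$. Solving for $q$
and $v$ shows that $\hA^{-1}$ has denominator $\theta_\pm\xi^2$. Likewise $C$ has
a left inverse $C^{-1}$ with denominator $\theta_\mp\xi^2$, because $\xi^2v$ is a
combination of $\xi\cdot v$ and $\xi\wedge v$.

\begin{Lemma}\label{poles} Let $e^{\kappa x}P$ be a non-trivial intertwiner,
where $P$ has constant coefficients. Then $P\hA^{-1}$ has a pole, and each pole
is a common factor of $(\theta_\pm\xi^2)(\zeta)$ and
$(\theta_\mp\xi^2)(\zeta+\kappa)$. In particular:
\begin{enumerate}
\item In the unsteady case $\kappa\cdot\kappa=0$, and the poles lie on the cone
$\xi^2=0$.
\item In the steady case with $n\geq3$ and $U^2\neq0$, either $\kappa=0$ and the
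only pole is the cone, or $\kappa=\mp U$ and the only pole is the sphere
$\theta_\pm=0$.
\item In the steady case with $n\geq 3$ and $U=0$ we have $\kappa=0$.
\end{enumerate}
For all other $\kappa$ the matrix $\bR^U(\kappa)$ is injective.
\end{Lemma}

\begin{proof} From $C(\zeta+\kappa)P=P'\hA$ we get
$P\hA^{-1}=C(\zeta+\kappa)^{-1}P'$. This matrix is not polynomial, since $P$ is
non-trivial. In case (1) the paraboloids $\theta_+=0$ and $\theta_-=0$ are not
translates of each other or of a component of the cone. In case (2) the spheres
are smooth with centers $\pm U/2$. In cases (2) and (3) the cone is irreducible
and has one singular point.
\end{proof}

For the rest of this section we are in case (1) or (2). A \emph{wave} of $A_\pm$
is a non-zero element of $\ker A_\pm(\zeta)$ of one of the two kinds
$$
\begin{aligned}
&\text{potential:} && \xi^2=0,\quad \xi\neq0,\quad \tau\neq 0, && v\parallel\xi,\\
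&\text{vortical:} && \theta_\pm=0,\quad \xi^2\neq0, && v\cdot\xi=0.
\end{aligned}
$$
At these covectors $A_\pm$ and $\hA_\pm$ have the same kernel and cokernel. Let
$z$ be a vortical wave of $A_+$ with covector $k$. Along the flow
$u=U+\epsilon ze^{kx}$ we write $\hA+\epsilon e^{kx}\dot A$ and
$C+\epsilon e^{kx}\dot C$ for the two operators.

\begin{Lemma}\label{res} Let $Y$ be a component of the cone or, in the steady
case, the sphere $\theta_\pm=0$. For generic $\zeta'\in Y$ the cokernel of
$\hA(\zeta')$ is spanned by vectors $\dot Ay$, where $z$ is a vortical wave of
$A_+$ with covector $k$, and $y$ is a wave of $\hA$ with covector $\zeta'-k$ and
of the kind opposite to $Y$.
\end{Lemma}

\begin{proof} The cokernel of $A_\pm(\zeta')$ is dual to $\ker A_\mp(-\zeta')$.
For either sign, the pairing of $\dot Ay$ with this kernel is
$$
\Theta=(z\cdot\xi_v)(v\cdot w)+(v\cdot k)(z\cdot w),\qquad k+\zeta_v+\zeta_w=0,
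$$
where $v$ and $w$ are waves of $A_+$ and $A_-$. One of $v,w$ is given, with a
generic covector. We must find the other one, of the opposite kind, and $z$, so
that $\Theta\neq0$. Denote the covector of the potential wave by $(\sigma,\eta)$,
and take its velocity to be $\eta$.

We first note that if $(\sigma,\eta)$ is given, then there is a covector
$(\tau,\xi)$ with $\tau=\xi^2$ for which $\tau$ and $\xi\cdot\eta\neq0$ have
prescribed values. In the unsteady case we fix $\xi\cdot\eta$ and then add a
multiple of $\eta$ to $\xi$. In the steady case $U$ and $\eta$ span a
non-degenerate plane. The values of $U\cdot\xi$ and $\eta\cdot\xi$ fix the
component of $\xi$ in this plane, and since $n\geq3$ the orthogonal component can
be chosen to give $\xi^2=\tau$.

Suppose $v$ is the potential wave, and write $\zeta_w=-(\tau,\xi)$ with
$\tau=\xi^2\neq0$. Then $k=(\tau-\sigma,\xi-\eta)$ is the covector of a vortical
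wave if and only if
$$
\sigma=2\xi\cdot\eta,\qquad \tau\neq\sigma.
$$
Given $(\sigma,\eta)$, this is solved by the note above. Given a generic $\xi$ in
the steady case, the null vectors orthogonal to $U-2\xi$ span $(U-2\xi)^\perp$.
One of them has $\sigma=U\cdot\eta\neq0$, and we scale it so that
$\sigma\neq\tau$. Now if $\Theta=0$ for all $z\perp k$, then
$$
(\eta\cdot w)\,\eta+\tfrac12\sigma w=c\,(\xi-\eta)
$$
for some scalar $c$. The product with $\eta$ gives $c=\eta\cdot w$. The product
with $\xi$ then gives $c(\tau-\sigma)=0$. Hence $w=0$, a contradiction.

Suppose $w$ is the potential wave, and write $\zeta_v=(\tau,\xi)$ with
$\tau=\xi^2\neq0$. The conditions on $k=-(\tau+\sigma,\xi+\eta)$ are
$$
\sigma+2\xi\cdot\eta=-2\tau,\qquad \tau+\sigma\neq0,
$$
and $\Theta=-2(z\cdot\eta)(v\cdot\eta)$. As $\eta$ is null and $k$ is not, $z$
can be chosen with $z\cdot\eta\neq0$. Given $(\sigma,\eta)$, we find $\xi$ by the
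note above, and choose $v\perp\xi$ with $v\cdot\eta\neq0$ in the same way. Given
$\xi$ and $v$ in the steady case, take a generic null vector $\eta_0$ and put
$\eta=-2\tau\eta_0/((U+2\xi)\cdot\eta_0)$. Then $v\cdot\eta\neq0$, $\sigma\neq0$,
and $\tau+\sigma=\tau\,((2\xi-U)\cdot\eta_0)/((2\xi+U)\cdot\eta_0)\neq0$.
\end{proof}

\begin{Lemma}\label{obs} Let $e^{\kappa x}P$ be as in Lemma \ref{poles}. There is
a vortical wave $z$ of $A_+$ such that no operator
$e^{\kappa x}(P+\epsilon e^{kx}\dot P)$, with $\dot P$ of constant coefficients,
is an intertwiner modulo $\epsilon^2$ along $U+\epsilon ze^{kx}$. Its covector
$k$ can be chosen outside any given finite set.
\end{Lemma}

\begin{proof} Let $Y=\{g=0\}$, with $g$ irreducible, be a pole of $P\hA^{-1}$. By
Lemma \ref{poles} all the poles are of one kind. So $Py=(P\hA^{-1})\hA y=0$ for
every wave $y$ of the opposite kind. For generic $\zeta'\in Y$ the covectors $k$
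in Lemma \ref{res} avoid the given finite set, because $Y$ is not a translate of
a component of the opposite kind.

Suppose $\dot P$ exists for all these waves $z$. With $\zeta=\zeta'-k$, the terms
of first order in $\epsilon$ give
$$
C(\zeta'+\kappa)\dot P(\zeta)+\dot C(\zeta+\kappa)P(\zeta)
=\dot P'(\zeta)\hA(\zeta)+P'(\zeta')\dot A(\zeta).
$$
Applying this to $y$ shows that $P'(\zeta')\dot Ay\in\im C(\zeta'+\kappa)$. Also
$P'\hA=CP$. By Lemma \ref{res} we conclude that
$\im P'(\zeta')\subset\im C(\zeta'+\kappa)$ for generic $\zeta'\in Y$. Thus
$P'=CX+gX'$ with $X$ and $X'$ rational and regular along $Y$. The poles of
$C^{-1}$ are simple, so $P\hA^{-1}=X+gC^{-1}X'$ is regular along $Y$. This is a
contradiction.
\end{proof}

\section{Intertwiners for the General Flow}\label{General}

We now prove \eqref{goal}, and with it Theorem \ref{THC}. There are three cases.

\subsection{Unsteady Flows}

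\begin{proof} (Theorem \ref{THC}, unsteady case) Suppose \eqref{goal} fails. The
fraction field $F$ of the symmetric algebra of $F_0\otimes\CI$ is a differential
field containing $F_0$, and \eqref{DE} has a solution $f\neq0$ in $F$. Lower $N$
if necessary, so that the part $P^0=\sum_{|\alpha|=N}f_\alpha m_\alpha$ is
non-zero. With its coefficients treated as constants, $P^0$ is a non-trivial
intertwiner for $u=0$, by Lemma \ref{CF}.

Let $\delta:F\to\Omega_{F/\QQ}$ be the universal derivation. The target is a
$\CD$-module, and $\delta$ commutes with $\partial$. In characteristic zero
$F\otimes\Omega_{F_0/\QQ}$ embeds in $\Omega_{F/\QQ}$. So a row over $\CD$
annihilates $(\delta u,\delta p)$ only if it has the form $XA_+$. Applying
$\delta$ to \eqref{DE} gives
\begin{equation}
\bR^u(\delta f)+\bT(\delta u)=0,\qquad
\bT(v)=\frac{d}{d\epsilon}\Big|_{\epsilon=0}\bR^{u+\epsilon v}f.
\label{dV}
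\end{equation}
By (H), a row of $\bR^u$ of order at most $j=c-|\beta|$ corresponds to a row of
$\bT$ of order at most $j+N-1$. The part $\bT^0$ of that order is the variation
at $u=0$, applied to $P^0$ with its coefficients treated as constants.

Apply Lemma \ref{obs} over the algebraic closure of $F$, with $\kappa=0$. It
gives a vortical wave $z$ such that
\begin{equation}
\bT^0(k)z\notin\im\bR^0(k).
\label{notim}
\end{equation}
Since $k\cdot k\neq0$, the matrix $\bR^0(k)$ is injective by Lemma \ref{poles}.
Choose rows of $\bR^u$ forming a square matrix $\bR_1$ such that $g=\det\bR_1^0$
satisfies $g(k)\neq0$. Let $\bT_1$ be the corresponding rows of $\bT$, and let
$({\bf r},{\bf t})$ be any other row of $(\bR^u,\bT)$.

The $\CD$-module presented by $\bR_1$ has a good filtration whose graded module
is annihilated by $g$. The radical of this annihilator does not depend on the
good filtration, and it can only grow on passing to a submodule. Apply this to
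the submodule generated by $\bf r$. We obtain $S\in\CD$ with principal symbol
$g^l$ for some $l$, and a row $\mu$, such that
$$
S\,{\bf r}=\mu\,\bR_1.
$$
As $\det\bR_1^0\neq0$, there is no cancellation in the highest order on the right
side. Hence $g^l{\bf r}^0=\mu^0\bR_1^0$.

By \eqref{dV} the operator $S{\bf t}-\mu\bT_1$ annihilates $\delta u$, so it has
the form $XA_+$. By Lemma \ref{CF} its principal part annihilates the wave $z$.
Thus $g^l{\bf t}^0z=\mu^0\bT_1^0z$ at $k$. Put
$h=\bR_1^0(k)^{-1}\bT^0_1(k)z$. The last two identities give
${\bf t}^0(k)z={\bf r}^0(k)h$. This holds for every row, which contradicts
\eqref{notim}.
\end{proof}

\subsection{Steady Flows with $n\geq3$}

\begin{proof} (Theorem \ref{THC}, steady case, $n\geq 3$) By part (3) of Lemma
\ref{poles}, $\bR^0(\kappa)$ is injective for $\kappa\neq0$. So the
$\QQ[\partial]$-module presented by $\bR^0$ has finite dimension. Since $\bR^0$
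is the principal part of $\bR^u$, the module $\CI$ is finitely generated over
$\Lambda$.

Fix a real vector $U\neq0$, and let $V$ be the kernel of $\bR^U$ on complex
formal power series. It has finite dimension by Remark \ref{Taylor}, and it is
closed under differentiation. So it consists of exponential polynomials, whose
exponents lie in $\{0,\mp U\}$ by Lemma \ref{poles}. For the velocity $v$ of a
solution of $A_+^U$ put
$$
\bT(v;f)=\frac{d}{d\epsilon}\Big|_{\epsilon=0}\bR^{U+\epsilon v}f,\qquad
V_v=\{f\in V\ |\ \bT(v;f)\in\im\bR^U\},
$$
where the image is taken on formal power series. We shall find $v$ with $V_v=0$.

If $v=ze^{kx}$, then $V_v$ is closed under differentiation, because
$\bT(v;\partial_if)=(\partial_i-k_i)\bT(v;f)$. Suppose $\bR^U(\kappa+k)$ is
injective, and that $e^{(\kappa+k)x}c\in\im\bR^U$ for a constant vector $c$. Then
$c\in\im\bR^U(\kappa+k)$. Indeed, Cramer's rule gives polynomial relations among
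the rows of $\bR^U$ whose values at $\kappa+k$ span the left kernel there, and
these must annihilate $c$.

A non-zero subspace $V'\subset V$ which is closed under differentiation contains
an element $e^{\kappa x}P$ as in Lemma \ref{poles}. By Lemma \ref{obs} and the
previous paragraph, $V'\cap V_v\neq V'$ for some $v=ze^{kx}$, with $k$ outside
any given finite set. Repeating this step gives $v_i=z_ie^{k_ix}$,
$i=1,\ldots,l$, such that
$$
V_{v_1}\cap\cdots\cap V_{v_l}=0,\qquad k_i-k_j\notin\{0,U,-U\}\quad(i\neq j).
$$
Let $v=\sum v_i$. For $f\in V$ the exponential polynomials $\bT(v_i;f)$ have
disjoint sets of exponents. Each of them is therefore obtained from their sum by
a constant coefficient operator. Hence $V_v=\bigcap V_{v_i}=0$.

Since $\Lambda$ is a polynomial ring, there is a formal flow
$U+\epsilon v+O(\epsilon^2)$ with coefficients in $\CC[[\epsilon]]$. If
\eqref{goal} fails, the finitely generated module $\CI$ has a non-zero fiber at
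every prime of $\Lambda$. Then $\CC[[\epsilon]]\otimes_\Lambda\CI$ has positive
rank, and so it maps onto $\CC[[\epsilon]]$. By Remark \ref{Taylor} there is a
solution $f_0+\epsilon f_1+\cdots$ of \eqref{DE} with $f_0\neq0$. Its first two
terms show that $f_0\in V_v=0$, a contradiction.
\end{proof}

\subsection{Steady Plane Flows}

Here the system $\bR^0$ has infinite type, and we work at a non-uniform flow. Use
the complex coordinates $x=\frac12(x_1+ix_2)$, $y=\frac12(x_1-ix_2)$, with dual
variables $\zeta=(\xi,\eta)$, so that $\nabla^2=\partial_x\partial_y$. Write
$e^\zeta=e^{\xi x+\eta y}$, $\one=(1,1)$ and $s=x+y$. With
$(u^x,u^y)=(-\psi_y,\psi_x)$ the vorticity equation is
$\psi_{xxyy}=\psi_x\psi_{xyy}-\psi_y\psi_{xxy}$. It has the solution
\begin{equation}
\psi=ax+by+e^s,\qquad a=b+1,
\label{suc}
\end{equation}
which is a complex form of the asymptotic suction profile. We take $b$
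transcendental.

Along this flow $\hA=\hA^U+e^s\dot A$. Eliminating $q$ from $\hA_+$ gives the
scalar operator $\ell_0(\partial)+e^s\ell_1(\partial)$, where
$$
\ell_0=\xi\eta(\xi\eta-a\eta+b\xi),\qquad \ell_1=(\xi-\eta)(\xi\eta-1).
$$
For $\hA_-$ we get the adjoint, in which these polynomials are replaced by
$\ell_0(-\zeta)$ and $\ell_1(-\zeta-\one)$. The curve $\det\hA_\pm^U=0$ is
reduced. It consists of the two axes and an irreducible conic with center
$\pm(a,-b)$. On each of the three components, recursion gives a formal solution
$$
\Phi=e^\zeta\sum_{m\geq0}e^{ms}\Phi_m(\zeta),\qquad
\Phi_m=(\varphi_m,q_m),\quad \varphi_0=1,
$$
of $\hA\Phi=0$, with $\Phi_m$ rational on the component. For $\hA_+$,
\begin{equation}
\ell_0(\zeta+m\one)\,\varphi_m=-\ell_1(\zeta+(m-1)\one)\,\varphi_{m-1}.
\label{rec}
\end{equation}
By a \emph{Frobenius operator} we mean a series
$G=e^\kappa\sum_{m\geq0}e^{ms}G_m$, where the $G_m$ are constant coefficient
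operators in canonical form and $G_0\neq0$.

\begin{Lemma}\label{Frob} A Frobenius operator cannot annihilate $\Phi$ on the
conic, and it cannot annihilate $\Phi$ on both axes.
\end{Lemma}

\begin{proof} Let $Y$ and $Y'$ be the conic and one axis, in either order. We
show that $G\Phi=0$ on $Y'$ implies $G_0\Phi_0=0$ on $Y$. Under either hypothesis
of the lemma it follows that $G_0\Phi_0=0$ on all three components. Then
$G_0(\hA^U)^{-1}$ has no poles, so $G_0=0$, which is a contradiction.

Take $\hA_+$ and the axis $\eta=0$. For an integer $m\neq0,1$ the number
$\gamma=m(1-m)/(m+b)$ is transcendental. At the points $(\gamma+j,j)$,
$j\in\mathbb Z$, we find
$$
\ell_0=j(j-m)(j+\gamma)(j+m+\gamma-1),\qquad \ell_1=\gamma(j^2+\gamma j-1).
$$
So $\ell_1$ vanishes at none of these points. The polynomial $\ell_0$ vanishes
only at $j=0$, which lies on the axis, and at $j=m$, which lies on the conic.
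Choose the sign of $m$ so that the zero $\zeta_*$ with the smaller $j$ lies on
$Y'$. The other zero is $\zeta_*+|m|\one\in Y$.

By \eqref{rec}, $\varphi_i$ is regular at $\zeta_*$ for $i<|m|$, while
$\varphi_{|m|}$ has a pole there. The equation for $\partial_xq$ shows that the
$q_i$ with $i<|m|$ are regular too, since $\gamma+j\neq0$. The leading polar
coefficient of $\Phi_{|m|}$ therefore spans the one dimensional kernel of
$\hA^U(\zeta_*+|m|\one)$. The coefficient of $e^{|m|s}$ in $G\Phi=0$ shows that
$G_0(\zeta_*+|m|\one)$ annihilates this kernel. As $m$ varies we get infinitely
many points of $Y$, and so $G_0\Phi_0=0$ on $Y$.

For $\hA_-$ use the points $-(\gamma+j,j)$. For the other axis interchange $x$
and $y$, which replaces $(a,b,\ell_1)$ by $(-b,-a,-\ell_1)$.
\end{proof}

We use the following standard fact. A linear system $h'=\mathcal B(e^s)h$ with
$\mathcal B$ polynomial has entire solutions and a regular singularity at
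$e^s=0$. So any non-zero space of its solutions which is invariant under
$s\mapsto s+2\pi i$ contains a solution $e^{cs}\sum_{m\geq0}e^{ms}h_m$ with
$h_0\neq0$.

Let $\Lambda_o$ be the local ring of $\CC\otimes\Lambda$ at the jet of
\eqref{suc} at the origin, and put $\CI_o=\Lambda_o\otimes_\Lambda\CI$.

\begin{Lemma}\label{fin} The module $\CI_o$ is finitely generated over
$\Lambda_o$.
\end{Lemma}

\begin{proof} Let $P=(P^x,P^y)$ be the universal intertwiner, whose coefficients
are the generators of $\CI_o$. Put $W=\partial_xP^x=-\partial_yP^y$, and
$$
{\bf f}=(P^y,\ \partial_xP^y,\ W,\ \partial_xW),\qquad
{\bf g}=(P^x,\ \partial_yP^x,\ \partial_yW).
$$
The equation $\curl B_\mp P=0$ expresses $\partial_x\partial_yW$ linearly in the
entries of $\bf f$ and $\bf g$. Hence, modulo $\hA$,
\begin{equation}
\partial_y{\bf f}=\mathcal B_1{\bf f}+\mathcal B_2{\bf g},\qquad
\partial_x{\bf g}=\mathcal B_3{\bf f}+\mathcal B_4{\bf g},
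\label{Gou}
\end{equation}
where the matrices $\mathcal B_i$ are polynomial in the derivatives of $u$. Let
$\mathsf f,\mathsf g\subset\CI_o$ be the finite sets of coefficients of
$\bf f,\bf g$ in canonical form. They generate $\CI_o$ over $\Lambda_o[\partial]$.
By \eqref{Gou}, $\partial_y\mathsf f$ and $\partial_x\mathsf g$ lie in
$\Lambda_o\mathsf f+\Lambda_o\mathsf g$.

We claim that $\mathsf f\subset\mathcal G=\Lambda_o[\partial_y]\mathsf g$. The
quotient $(\Lambda_o\mathsf f+\mathcal G)/\mathcal G$ is a
$\Lambda_o[\partial_y]$-module, finitely generated over $\Lambda_o$. If it is
non-zero, then by Nakayama's lemma it has a non-zero $\Lambda_o$-linear map to
$\CC$. Taylor's formula in $y$ then gives a non-zero solution of
$\partial_yG=\mathcal B_1G$ modulo $\hA$, for the flow \eqref{suc}, along the
line $x=0$. The flow depends only on $s$, so replacing $y$ by $s$ gives a
solution everywhere. By the fact above we may take $G$ to be a Frobenius
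operator. Now $\partial_y(G\Phi)=\mathcal B_1G\Phi$. If $G\Phi\neq0$, the
$y$-exponent of its leading term is an eigenvalue of $\mathcal B_1|_{e^s=0}$. This
is impossible on the conic, where $\eta$ is not constant. So $G\Phi=0$ on the
conic, contrary to Lemma \ref{Frob}. This proves the claim. In the same way
$\mathsf g\subset\Lambda_o[\partial_x]\mathsf f$.

For large $J$ the module
$\mathcal G_J=\sum_{j\leq J}\Lambda_o\partial_y^j\mathsf g$ thus contains
$\mathsf f$, and hence also $\partial_y^j\mathsf f$ for $j\leq J$. It is closed
under $\partial_x$, since
$\partial_x\partial_y^j\mathsf g\subset
\partial_y^j(\Lambda_o\mathsf f+\Lambda_o\mathsf g)$. Likewise
$\mathcal F_J=\sum_{j\leq J}\Lambda_o\partial_x^j\mathsf f$ contains $\mathsf g$
and is closed under $\partial_y$. Each of the two modules therefore contains the
other, and both equal $\CI_o$.
\end{proof}

\begin{proof} (Theorem \ref{THC}, steady case, $n=2$) Suppose \eqref{goal} fails,
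so that $\CI_o\neq0$. By Lemma \ref{fin}, Nakayama's lemma and Remark
\ref{Taylor}, the solutions of \eqref{DE} along \eqref{suc} form a non-zero space
of finite dimension. This space is preserved by $\partial_x-\partial_y$. On an
eigenspace, \eqref{Gou} gives a first order system in $s$ with coefficients
polynomial in $e^s$, and the eigenspace is invariant under $s\mapsto s+2\pi i$.
So there is an intertwiner $P$ which is a Frobenius operator, say with exponent
$\kappa$.

We have $CP\Phi=0$. If $P\Phi\neq0$ on a component $Y$, then its leading term is
annihilated by $C^U$. In that case $Y+\kappa+m\one$ is a component of
$\det\hA^U_\mp=0$ for some integer $m$. For the conic this requires
$\kappa+m\one=\mp2(a,-b)$. For an axis it requires one entry of $\kappa$ to be an
integer. These conditions exclude each other, because $a$ and $b$ are irrational.
Therefore $P\Phi=0$ on the conic or on both axes, contrary to Lemma \ref{Frob}.
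\end{proof}

\section{Variational Operators and $H^{d-1,2}(\CR)$}\label{VOH}

\begin{proof} (Theorem \ref{THA}) A non-zero polynomial is not a zero divisor in
$F=C^\infty(\CU)$, so Theorem \ref{THC} applies over $F$ for every $N$.

Let $A_-P=P^*A_+$, and let $P_v$ and $P_q$ be the velocity and pressure rows of
$P$. Modulo $A_+$ we have $B_-P_v+\nabla P_q\equiv0$ and $\dv P_v\equiv0$. Hence
$C_-P_v\equiv0$, and Theorem \ref{THC} gives $P_v\equiv0$. When $n=2$ we first
substitute $v=\curl^*\varphi$, and return to $A_+$ by the second implication in
\eqref{Kos}. It follows that $\partial_1P_q\equiv0$. Since $\xi_1$ is prime to
$\det A_+^0$, multiplication by $\partial_1$ is injective on the graded module of
Lemma \ref{CF}, and so $P_q\equiv0$.

Thus $P=XA_+$, and $A_+^*(X-X^*)A_+=0$. By Lemma \ref{CF} we may cancel $A_+$ on
the right, take adjoints, and cancel it again. So $X=X^*$, and part (1) follows
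from \eqref{TL}.

For part (2) take a coordinate box $\CU$ around the point. Consider the spectral
sequence of the bicomplex, whose first page is $H^{r,s}(\CU)$. It converges to
the de Rham cohomology of $\CU$, which vanishes in positive degree. By part (1)
and \eqref{TL},
\begin{equation}
H^{d-1,2}=H^{d-2,3}=\cdots=H^{0,d+1}=0.
\label{diag}
\end{equation}

The class of $L$ in $H^{d,0}$ is $d_V$ closed, by the first variational formula
and the vanishing of $\Eop(L)$ on $\CR$. Its higher differentials vanish by
\eqref{diag}, and no differential reaches $H^{d,0}$. So the class is zero. After
integrating by parts, $L=Q\cdot\Delta+{\rm Div}$ for some $Q$.

Applying $\Eop$ gives $A_+^*Q=0$ on $\CR$, so $Q$ defines a class in $H^{d-1,1}$.
All differentials of this class vanish by \eqref{diag}. It therefore lies in the
image of $H^{d-1,0}$. In other words, $Q$ agrees on $\CR$ with the characteristic
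$Q'$ of a conservation law, for which $Q'\cdot\Delta$ is a divergence. Writing
$Q-Q'=\CX(\Delta)$ completes the proof.
\end{proof}

\section{Variational Principles with Additional Fields}\label{Extra}

Fix a variational formulation and a regular formal solution $\phi$. By the
Poincar\'e lemma the velocity $\Pi[\phi]$ has a formal pressure. This makes the
fraction field $F$ of the ring of formal power series a differential
$\Lambda$-algebra. Let $\CQ$ be the skew field of fractions of $\CD=F[\partial]$.

In this section $\partial_t$ has order one. For a finitely generated torsion
$\CD$-module $Y$ with a good filtration, define $e(Y)$ by
$$
\dim_FY_j=e(Y)\frac{j^{d-1}}{(d-1)!}+O(j^{d-2}).
$$
We use the following standard facts about filtered rings whose graded ring is a
polynomial ring, see Chapter 2 of \cite{bjork}. The number $e$ does not depend on
the filtration and is additive in exact sequences. Every finitely generated
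module $Y$ has $e(\Ext^2(Y,\CD))=0$. If $Y$ is torsion, then
$$
Y^\vee=\Hom(Y,\CQ/\CD)=\Ext^1(Y,\CD)\quad\text{satisfies}\quad e(Y^\vee)=e(Y).
$$
Right modules are turned into left modules by the formal adjoint.

Write $M(X)$ for the module presented by a matrix $X$. Let $K=K^*$ be the Jacobi
operator of $L$ at $\phi$. The torsion submodule $T\subset M(K)$ consists of the
classes of the rows which annihilate every gauge symmetry, that is, every $X$
with $KX=0$. The number in Theorem \ref{THB} is $e=e(T)$.

\begin{Lemma}\label{sub} The module $M_v=M(C_+)$ embeds in $T$. Moreover
$e(M_v)=2n$, and $e(Y)>0$ for every non-zero submodule $Y\subset M_v$.
\end{Lemma}

\begin{proof} The principal part of $A_+$ is now the steady Stokes operator,
whose determinant is $\pm(\xi^2)^n$. As in Lemma \ref{CF}, this square matrix
presents $\gr M(A_+)$. Hence $e(M(A_+))=2n$. The associated primes of
$\gr M(A_+)$ have height one, so every non-zero submodule of $M(A_+)$ has $e>0$.
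By the first implication in \eqref{Kos}, $M_v$ is the submodule of $M(A_+)$
generated by the velocity. The quotient is generated by $q$ with $\nabla q=0$,
and has $e=0$ because $n\geq2$.

Let $\Pi'$ be the linearization of $\Pi$. Linearizing \eqref{VF} gives
\begin{equation}
C_+\Pi'=\CA K.
\label{lin}
\end{equation}
So $\rho\mapsto\rho\Pi'$ defines a map $M_v\to T$. Let $\rho$ be in its kernel.
By regularity, $\rho$ annihilates the velocity of every formal solution of $A_+$.
Put $\rho$ in the canonical form $\sum f_\alpha m_\alpha$ for $A_+$. On formal
solutions the $m_\alpha$ take arbitrary values at the base point. There are thus
solutions on which the finitely many $m_\alpha$ that occur form an invertible
matrix. Hence all $f_\alpha$ vanish, and $\rho=0$ in $M_v$.
\end{proof}

An element of $T$ is represented by a row $\rho$ over $\CD$ of the form $\mu K$,
with $\mu$ a row over $\CQ$. Since $K=K^*$, the formula
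$$
\langle\rho,\rho'\rangle=\mu K\mu'^*=\rho\,\mu'^*=\mu\,\rho'^*\ \in\ \CQ/\CD
$$
defines a Hermitian pairing on $T$. It is an algebraic form of the Poisson
bracket of two gauge invariant observables.

\begin{Lemma}\label{iso} There is a non-zero $\chi\in\Lambda$, depending only on
the orders of $\Pi$ and $\CA$, such that $\langle M_v,M_v\rangle=0$ whenever
$\chi\neq0$ in $F$.
\end{Lemma}

\begin{proof} Let $P=\Pi'\CA^*$. By \eqref{lin} and its adjoint,
$$
C_+P=\CA K\CA^*=\CA\,\Pi'^*C_+^*,\qquad
C_+^*(\beta,r)=B_-\curl^*\beta-\nabla r.
$$
We claim that $P=XC_+^*$ for a matrix $X$ over $\CD$. If $n=2$, then $C_+^*$ is
$\hA_-$ up to the sign of $r$, and the claim is Theorem \ref{THC}.

Let $n\geq3$. Since $M_v$ is torsion, $C_+$ has a left inverse over $\CQ$. As
$C_+^*(Z,0)=0$, it follows that $P(Z,0)=0$. By the third implication in
\eqref{Kos}, $P(\beta,r)=\tilde P(\curl^*\beta,-r)$ for some $\tilde P$. By the
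second implication, $C_+\tilde P$ is a left multiple of $A_-$. Theorem \ref{THC}
gives $\tilde P=\tilde XA_-$, and the claim follows because $\dv\curl^*=0$.

For any $n$, let $G$ be a left inverse of $C_+$ over $\CQ$. Then $\Pi'=G\CA K$.
The matrix of pairings of the rows of $\Pi'$ is therefore
$$
\Pi'\CA^*G^*=XC_+^*G^*=X,
$$
which vanishes in $\CQ/\CD$. These rows generate $M_v$.
\end{proof}

\begin{proof} (Theorem \ref{THB}) By Lemma \ref{iso} the pairing defines a
homomorphism
\begin{equation}
M_v\to(T/M_v)^\vee.
\label{dual}
\end{equation}
Let $Y$ be its kernel. A homomorphism $M(K)\to\CQ/\CD$ has the form
$\rho\mapsto\rho\nu$, where $\nu$ is a column over $\CQ$ such that $K\nu$ has
entries in $\CD$. On $T$ it equals $\langle\,\cdot\,,\nu^*K\rangle$, so it
vanishes on $Y$. The first map in the exact sequence
$$
\Hom(M(K),\CQ/\CD)\to Y^\vee\to\Ext^1(M(K)/Y,\CQ/\CD)=\Ext^2(M(K)/Y,\CD)
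$$
is therefore zero. Hence $e(Y)=e(Y^\vee)=0$, and $Y=0$ by Lemma \ref{sub}. So
\eqref{dual} is injective, and
$$
e(T)=e(M_v)+e(T/M_v)\geq 2e(M_v)=4n.
$$
The case of equality is Example \ref{EB}.
\end{proof}

\section{Examples}

\begin{Example}\label{EStokes} The inertial term is essential. Without it the
steady equations are the Euler--Lagrange equations of Helmholtz's Lagrangian
$\frac12|\nabla u|^2-p\dv u$, for which $e=2n$. The unsteady Stokes equations
imply $\nabla^2p=0$, which is the Euler--Lagrange equation of
$\frac12|\nabla p|^2$. They have the non-trivial intertwiner $P(v,q)=\nabla q$.
\end{Example}

\begin{Example} The polynomial $\chi$ cannot be omitted from Theorem \ref{THC}.
Along a steady uniform flow $U$ in $\mathbb R^3$, the operator
$$
P(v,q)=\nabla\times\left(e^{-U\cdot x}\,\nabla\times v\right)
$$
is a non-trivial intertwiner, because $\theta_-(\xi-U)=\theta_+(\xi)$. It is of
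the second type in part (2) of Lemma \ref{poles}.
\end{Example}

\begin{Example}\label{EB} Let $L=w\cdot\Delta$, where $w$ consists of $n+1$ new
fields \cite{bateman,finlayson}. The Euler--Lagrange equations are $\Delta=0$ and
${\bf F}_\Delta^*(w)=0$. The Jacobi operator is block triangular with blocks
$A_+$ and $A_-$. By Lemma \ref{CF} the operator $A_-$ is surjective on formal
power series, so every solution is regular. By additivity $e=2n+2n=4n$.
\end{Example}

\section{Conclusions}

Millikan's problem has a negative answer for local Lagrangians of every order and
in any finite set of fields, unless the degrees of freedom are at least doubled.
In the original variables only least squares is available. With new variables,
the injectivity of \eqref{dual} shows that the dual of the linearized flow is
always present among the additional degrees of freedom.

These results do not apply to non-local functionals such as Tonti's \cite{tonti},
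to stochastic actions \cite{CD}, or to principles with restricted variations. We
have also not treated compressible or heat conducting fluids. For those one would
first need analogues of Lemmas \ref{poles} and \ref{res}. Finally, it would be
interesting to classify the exceptional flows which do admit a non-trivial
intertwiner.

\end{document}
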